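\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal remainders in Hardy inequalities for Robin Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal interior and boundary remainder terms in the Hardy inequality for the Robin $p$-Laplacian on mean convex domains of given inradius. For a constant Robin coefficient we replace the inradius by a smaller length determined by the first eigenvalue. In particular, for $p=2$ the remainder is at least $0.3586\ldots$ times this eigenvalue, and the factor is sharp in every dimension. This determines the best volume remainder up to an absolute factor. We also show that the ball is not extremal for that problem.
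\end{abstract}

\maketitle

{\bf Mathematics Subject Classification:} 26D10, 35P15, 35J92

{\bf Keywords:} Robin Laplacian, Hardy inequality, Brezis--Marcus constant

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be open, let $\delta(x)={\rm dist}(x,\partial\Omega)$, and let $R=\sup\delta$ be the inradius. If $\Omega$ is convex, then
\begin{equation}\label{BM}
\int_\Omega|\nabla u|^2\,dx\ \ge\ \frac14\int_\Omega\frac{|u|^2}{\delta^2}\,dx+K\int_\Omega|u|^2\,dx,\qquad u\in H^1_0(\Omega).
\end{equation}
With $K=0$ this is the classical Hardy inequality, see \cite{D}. Let $K(\Omega)$ be the largest possible $K$. H.~Brezis and M.~Marcus \cite{BM} proved that $K(\Omega)\ge(2\,{\rm diam}\,\Omega)^{-2}$ and asked for a bound in terms of the volume. M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and A.~Laptev \cite{HHL} obtained
\begin{equation}\label{HHL}
K(\Omega)\ge\frac n4\,\big(|\B|/|\Omega|\big)^{2/n},
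\end{equation}
where $\B$ is the unit ball; see also \cite{EL}. A bound in terms of the inradius was given in \cite{FMT}. Its sharp form, due to F.G.~Avkhadiev and K.-J.~Wirths \cite{AW}, is
\begin{equation}\label{AW}
K(\Omega)\ge z_0^2\,R^{-2},
\end{equation}
where $z_0=0.9407\ldots$ is the first positive zero of $J_0(z)-2zJ_1(z)$. The constant $K(\B)$ was recently computed in \cite{GN}, where it is also noted that the sharp bounds in terms of the volume and of the diameter are unknown.

Robin boundary conditions correspond to the functional
$$
\Q_\sigma[u]=\int_\Omega|\nabla u|^p\,dx+\int_{\partial\Omega}\sigma\,|u|^p\,d\nu,\qquad 1<p<\infty,
$$
where $\nu$ is the surface measure and $\sigma\ge0$. Let $P(x)$ be the boundary point nearest to $x$. For $p=2$, bounded convex $\Omega$ and bounded $\sigma$, H.~Kova\v{r}\'{\i}k and A.~Laptev \cite[Thm.~3.1]{KL} proved, with $a=1/(2\sigma)$, that
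\begin{equation}\label{KL}
\Q_\sigma[u]\ge\frac14\int_\Omega\Big(\frac1{(\delta+a\circ P)^2}+\frac1{(R+a\circ P)^2}\Big)|u|^2\,dx+\frac12\int_{\partial\Omega}\frac{|u|^2}{R+a}\,d\nu .
\end{equation}
An $L^p$ version without the boundary remainder was given in \cite{EKL}. For $L^p$ analogues of \eqref{AW} see \cite{N}.

Our aim is to find the optimal form of \eqref{KL}. Theorem \ref{main} does this for all $p$, all $\sigma:\partial\Omega\to[0,\infty]$ and all mean convex Lipschitz domains of finite inradius. Its second part shows that for constant $\sigma$ the inradius can be replaced by a length computed from the first eigenvalue $\lambda_\sigma(\Omega)$. For $p=2$ this implies
\begin{equation}\label{headline}
\Q_\sigma[u]\ \ge\ \frac14\int_\Omega\frac{|u|^2}{(\delta+\frac1{2\sigma})^2}\,dx+\frac{4z_0^2}{\pi^2}\,\lambda_\sigma(\Omega)\int_\Omega|u|^2\,dx,
\end{equation}
and $4z_0^2/\pi^2=0.3586\ldots$ is sharp. As far as we know, \eqref{headline} is new also in the Dirichlet case $\sigma=\infty$. There it contains \eqref{AW}, since $\lambda_\infty(\Omega)\ge\pi^2/(4R^2)$, and it raises the factor in \eqref{HHL} from order $n$ to the optimal order $n^2$.

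We use two known tools. One is the Picone identity with the associated Riccati equation \cite{AH,GM}. The other is the superharmonicity of $\delta$ as a substitute for convexity \cite{BFT,LLL,Ps}. The new step is Theorem \ref{compare}, which transfers one-dimensional inequalities to $\Omega$ by multiplying the test function by a function of $\delta$. Slabs are also extremal for the inradius bounds on $\lambda_\sigma(\Omega)$ in \cite{S,LW} and for the comparison of $p$- and $q$-eigenvalues in \cite{DP}.

Section \ref{sect-main} contains the main result. In section \ref{sect-var} we show that its second part does not extend to variable $\sigma$. In section \ref{sect-ball} we prove that the ball does not minimise $K(\Omega)$ among convex domains of given volume or diameter.

\section{Preliminaries}

We work under the following hypothesis.

\begin{assumption}\label{ass}
$\Omega$ lies locally on one side of a Lipschitz graph, $R<\infty$, and $\Delta\delta\le0$ in $\Omega$ in the sense of distributions.
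\end{assumption}

The last condition holds for convex domains. For bounded $C^2$ domains it means that the mean curvature of $\partial\Omega$ is non-negative \cite{LLL,Ps}. We do not require $\Omega$ to be bounded.

Outside a null set $S$ the projection $P(x)$ is unique, and $e(x):=\nabla\delta(x)=(x-P(x))/\delta(x)$. Both $P$ and $e$ are constant on the segment $(P(x),x]$. The level sets of $\delta$ are null sets. We write $p'=p/(p-1)$, use the convention $\infty\cdot0=0$, and put
$$
C_p=(p')^{-p},\qquad a_\sigma=\frac1{p'}\,\sigma^{-1/(p-1)},\qquad H_\sigma(t)=\frac{C_p}{(t+a_\sigma)^p}.
$$
Thus $H_0=0$ and $H_\infty(t)=C_pt^{-p}$. Finally,
$$
\lambda_\sigma(\Omega)=\inf\big\{\Q_\sigma[u]:\ u\in W^{1,p}(\Omega),\ \|u\|_p=1\big\}.
$$

The next lemma allows us to integrate by parts along the normals with coefficients that are only measurable in $P(x)$.

\begin{lemma}\label{parts}
Let $G\ge0$ be a bounded Borel function on $[0,\infty)\times\partial\Omega$. Suppose that $G(\cdot,y)$ is piecewise $C^1$ and Lipschitz, uniformly in $y$, with left derivative $\partial_tG$. Let $w\ge0$ be Lipschitz with compact support in $\R^n$. Put $F=G(\delta,P)\,w$ and $\partial F=\partial_tG(\delta,P)\,w+G(\delta,P)\,e\cdot\nabla w$. Then
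$$
\int_\Omega\partial F\,dx+\int_{\partial\Omega}G(0,y)\,w(y)\,d\nu(y)\ \ge\ 0 .
$$
\end{lemma}

\begin{proof}
Suppose first that $G=0$ for $t\le\eta$, where $\eta>0$. The function $\delta^2-|x|^2$ is concave. By Alexandrov's theorem $e$ is therefore approximately differentiable a.e., and its derivative is the absolutely continuous part of $D^2\delta$. Denote the eigenvalues of this matrix by $-\kappa_i$. Concavity gives $\kappa_i\ge-1/\delta$, and Assumption \ref{ass} gives $\sum\kappa_i\ge0$.

For $0<s<\eta/n$ let $\Phi_s(x)=x-s\,e(x)$. This map is injective on $\{\delta\ge\eta\}\setminus S$, because $e\circ\Phi_s=e$. Let $N\le n/\eta$ be the sum of the negative parts of the $\kappa_i$. The positive parts sum to at least $N$, so
$$
\det D\Phi_s=\prod_i(1+s\kappa_i)\ge(1+sN)(1-sN)\ge1-(ns/\eta)^2 .
$$
The area formula \cite[3.1.8, 3.2.5]{F} yields $(1-(ns/\eta)^2)\int_{\delta\ge\eta}F\circ\Phi_s\le\int_\Omega F$. Since $(F-F\circ\Phi_s)/s\to\partial F$ boundedly a.e., we obtain $\int_\Omega\partial F\ge0$.

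For general $G$ we apply this to $G\cdot\min\{(t-\eta)_+/\eps,1\}$ and let $\eta\to0$. This gives
\begin{equation}\label{layer}
\int_\Omega\min\{\delta/\eps,1\}\,\partial F\,dx+\frac1\eps\int_{\delta<\eps}F\,dx\ \ge\ 0 .
\end{equation}
For $f\in C_c(\R^n)$ we have $\eps^{-1}\int_{\delta<\eps}f\,dx\to\int_{\partial\Omega}f\,d\nu$. Indeed, in a chart where $\Omega=\{x_n>\phi(x')\}$, the quotient $\delta(x',\phi(x')+r)/r$ is bounded away from zero and tends to $(1+|\nabla\phi(x')|^2)^{-1/2}$ for a.e.\ $x'$. Hence dominated convergence applies.

Now take $F=g(P)\,(r-\delta)_+$ in \eqref{layer}, with $0\le g\in C_c(\partial\Omega)$, and let $\eps\to0$. We get
\begin{equation}\label{tube}
\int_{\delta<r}g(P(x))\,dx\le r\int_{\partial\Omega}g\,d\nu,\qquad r>0 .
\end{equation}
This is an inequality between Radon measures, so it holds for every Borel $g\ge0$. The function $F$ of the lemma has bounded support and equals $g(P)+O(\delta)$ with $g=G(0,\cdot)\,w$. The claim follows from \eqref{layer} and \eqref{tube} as $\eps\to0$.
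\end{proof}

\section{Mean convex domains}\label{sect-main}

\subsection{The optimal inequality}

Let $L>0$ and $\tau\in[0,\infty]$. A continuous function $W\ge0$ on $(0,L]$ is called \emph{$(\tau,L)$-admissible} if
\begin{equation}\label{1d}
\int_0^L|v'|^p\,dt+\tau\,|v(0)|^p\ \ge\ \int_0^LW\,|v|^p\,dt,\qquad v\in W^{1,p}(0,L).
\end{equation}
We define
\begin{align*}
\Lambda(\sigma,L)&=\max\{\mu\ge0:\ H_\sigma+\mu\text{ is $(\sigma,L)$-admissible}\},\\
b(\sigma,L,\mu)&=\max\{b\in[0,\sigma]:\ H_\sigma+\mu\text{ is $(\sigma-b,L)$-admissible}\},
\end{align*}
where $0\le\mu\le\Lambda(\sigma,L)$, and we set $b=0$ if $\sigma=\infty$. Both quantities are non-increasing in $L$. For constant $\sigma\in(0,\infty]$ let
\begin{equation}\label{L}
L_\sigma(\Omega)=\int_0^\sigma\frac{dr}{\lambda_\sigma(\Omega)+(p-1)\,r^{p'}} .
\end{equation}
This is the half-width of the slab with the same first eigenvalue as $\Omega$. For $p=2$ it equals $\lambda_\sigma^{-1/2}\arctan(\sigma\lambda_\sigma^{-1/2})$.

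\begin{theorem}\label{main}
Let $\Omega$ satisfy Assumption \ref{ass} and let $1<p<\infty$.

{\rm(a)} Let $\sigma:\partial\Omega\to[0,\infty]$ and $\mu$ be Borel functions with $0\le\mu\le\Lambda(\sigma,R)$. Then for all $u\in W^{1,p}(\Omega)$
\begin{equation}\label{eq-main}
\Q_\sigma[u]\ \ge\ \int_\Omega\Big(\frac{C_p}{(\delta+a_\sigma\circ P)^p}+\mu\circ P\Big)|u|^p\,dx+\int_{\partial\Omega}b(\sigma,R,\mu)\,|u|^p\,d\nu .
\end{equation}

{\rm(b)} If $\sigma\in(0,\infty]$ is constant, then $L_\sigma(\Omega)\le R$, and \eqref{eq-main} holds with $L_\sigma(\Omega)$ in place of $R$ for every constant $\mu\in[0,\Lambda(\sigma,L_\sigma(\Omega))]$.
\end{theorem}

Part (a) is proved after Proposition \ref{rays}, and part (b) in section \ref{sect-const}.

\begin{remark}\label{sharp}
Both parts are optimal for every $n$, $p$, $\sigma$ and $\mu$. Consider the slab $\R^{n-1}\times(-L,L)$ with constant $\sigma$. Inserting $u=\chi(x'/N)\,v(L-|x_n|)$, with $\chi\in C_c^\infty((-1,1)^{n-1})$, and letting $N\to\infty$ reduces any inequality of the form \eqref{eq-main} to \eqref{1d}. The same functions show that $L_\sigma=R=L$ for the slab. Hence neither $\Lambda$ nor $b$ can be increased. They also show that the constants cannot be improved within the class of boxes $(-N,N)^{n-1}\times(-L,L)$.

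The gain in (b) can be large. For the cube $(-1,1)^n$ and $p=2$ we have $R=1$ and $L_\infty=n^{-1/2}$.
\end{remark}

\begin{remark}\label{explicit}
By Lemma \ref{riccati} below, the constants are explicit for $p=2$. Let $a=1/(2\sigma)$ and $f(t)=\sqrt{t+a}\,Z(\sqrt\mu\,(t+a))$, where $Z$ is a non-trivial combination of $J_0$ and $Y_0$ such that $f'(L)=0$. Then
$$
b(\sigma,L,\mu)=-\sqrt\mu\;\frac{Z'(\sqrt\mu\,a)}{Z(\sqrt\mu\,a)},\qquad b(\sigma,L,0)=\frac{2\sigma}{2+\log(1+2\sigma L)},
$$
and $\Lambda(\sigma,L)$ is the first positive zero of $\mu\mapsto Z'(\sqrt\mu\,a)$. Moreover $\Lambda(\infty,L)=z_0^2/L^2$.

For general $p$ and $0<\sigma<\infty$, put $\mu_0=(p-1)C_p(R+a_\sigma)^{-p}$. The function $p'C_p\big((t+a_\sigma)^{1-p}-(R+a_\sigma)^{1-p}\big)$ is a strict supersolution of \eqref{ric} for $W=H_\sigma+\mu_0$, because $(x-y)^{p'}<x^{p'}-y^{p'}$ for $0<y<x$. Hence
$$
\Lambda(\sigma,R)>\mu_0,\qquad b(\sigma,R,\mu_0)>p'C_p\,(R+a_\sigma)^{1-p}.
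$$
For $p=2$ the right hand sides are the two remainders in \eqref{KL}. Thus (a) strictly improves \eqref{KL} for every such $\sigma$.
\end{remark}

To state a consequence which does not involve $\Lambda(\sigma,L)$, let
$$
\ell_p=\int_0^\infty\frac{dr}{1+(p-1)r^{p'}}=\frac{(p-1)^{1/p}\,\pi}{p\sin(\pi/p)},\qquad c_p=\frac{\Lambda(\infty,1)}{\ell_p^{\,p}} .
$$
In particular $c_2=4z_0^2/\pi^2$. The supersolution $p'C_p(t^{1-p}-t)$ of \eqref{ric} shows that
\begin{equation}\label{cp}
\Lambda(\infty,1)\ge(p'+p-1)\,C_p>0 .
\end{equation}

\begin{corollary}\label{cor-eig}
Let $\Omega$ satisfy Assumption \ref{ass} and let $\sigma\in(0,\infty]$ be constant. Then for all $u\in W^{1,p}(\Omega)$
\begin{equation}\label{eq-eig}
\Q_\sigma[u]\ \ge\ C_p\int_\Omega\frac{|u|^p}{(\delta+a_\sigma)^p}\,dx+c_p\,\lambda_\sigma(\Omega)\int_\Omega|u|^p\,dx .
\end{equation}
For each $n$, $p$ and $\sigma$ the constant $c_p$ is the best possible.
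\end{corollary}

The proof is given in section \ref{sect-const}. For bounded Lipschitz domains the Faber--Krahn inequality states that $\lambda_\sigma(\Omega)\ge\lambda_\sigma(\Omega^*)$, where $\Omega^*$ is a ball with $|\Omega^*|=|\Omega|$; see \cite{BD} for $\sigma<\infty$. This gives the following.

\begin{corollary}\label{cor-vol}
If in addition $\Omega$ is bounded, then \eqref{eq-eig} holds with $\lambda_\sigma(\Omega^*)$ in place of $\lambda_\sigma(\Omega)$. In particular, if $j_{n/2-1}$ is the first positive zero of $J_{n/2-1}$, then
\begin{equation}\label{eq-vol}
K(\Omega)\ \ge\ \frac{4z_0^2}{\pi^2}\;j_{n/2-1}^2\,\big(|\B|/|\Omega|\big)^{2/n}.
\end{equation}
\end{corollary}

Since $K(\B)\le j_{n/2-1}^2$, the constant in \eqref{eq-vol} is optimal up to a factor less than $2.8$ in every dimension. Recall that $j_{n/2-1}^2\sim n^2/4$.

\medskip

The proofs rest on the equation
\begin{equation}\label{ric}
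-A'=W+(p-1)\,A^{p'},\qquad A(L)=0 .
\end{equation}
Its solution is non-negative and non-increasing. For a unit vector $e$ and $s\ge0$ put
$$
D_s(\eta)=|se+\eta|^p-s^p-p\,s^{p-1}\,e\cdot\eta,\qquad\eta\in\R^n .
$$
This function is convex and non-negative, and $D_s(0)=0$. Let $u\ge0$ be Lipschitz, let $\alpha=A^{1/(p-1)}$, and evaluate $A$, $A'$, $W$ and $\alpha$ at $\delta(x)$. Substituting \eqref{ric} gives the Picone identity
\begin{equation}\label{picone}
|\nabla u|^p-Wu^p-\big(A'u^p+A\,e\cdot\nabla u^p\big)=u^p\,D_\alpha\Big(\frac{\nabla u}u-\alpha e\Big)\ \ge\ 0 .
\end{equation}
On $\{u=0\}$ the left hand side vanishes a.e. If $A\ge0$ is only a \emph{supersolution}, that is, $-A'\ge W+(p-1)A^{p'}$, then the left hand side is still non-negative. We begin with the one-dimensional problem.

\begin{lemma}\label{riccati}
If there is a supersolution on $(0,L]$ with $0\le A\le\tau$, then $W$ is $(\tau,L)$-admissible. Conversely, if $W$ is $(\tau,L)$-admissible, then the solution of \eqref{ric} exists on $(0,L]$ and satisfies $A(t)\le\min\{\tau,t^{1-p}\}$.
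\end{lemma}

\begin{proof}
For the first claim, integrate the one-dimensional version of \eqref{picone} over $(0,L-\eps)$, with $A(t+\eps)$ and $W(t+\eps)$ in place of $A$ and $W$. Then let $\eps\to0$ and use Fatou's lemma.

For the converse, suppose that the solution exists on $[t_0,L]$, $t_0>0$. Let $v=\exp\int_{t_0}^t\alpha$ on this interval. Then $\int_{t_0}^L(|v'|^p-Wv^p)\,dt=-A(t_0)$. Extend $v$ to $[0,t_0]$ once by $1$ and once by $t/t_0$. Inequality \eqref{1d} gives $A(t_0)\le\tau$ and $A(t_0)\le t_0^{1-p}$, respectively. The second bound excludes blow-up in $(0,L]$.
\end{proof}

In particular, for $\sigma<\infty$ we have $b(\sigma,L,\mu)=\sigma-A(0)$, where $A$ solves \eqref{ric} with $W=H_\sigma+\mu$. By continuous dependence on $\mu$, we have $A(0)=\sigma$ when $\mu=\Lambda(\sigma,L)$. For a constant $W=\lambda>0$ the solution $B$ of \eqref{ric} is given by
\begin{equation}\label{B}
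L-t=\int_0^{B(t)}\frac{dr}{\lambda+(p-1)\,r^{p'}} .
\end{equation}

\begin{proposition}\label{rays}
Let $\tau:\partial\Omega\to[0,\infty]$ and $\ell:\partial\Omega\to(0,\infty)$ be Borel, with $\delta<\ell\circ P$ a.e.\ in $\Omega$. Let $W(t,y)$ be a Borel function such that each $W(\cdot,y)$ is non-increasing and $(\tau(y),\ell(y))$-admissible. Then
$$
\Q_\tau[u]\ge\int_\Omega W(\delta,P)\,|u|^p\,dx,\qquad u\in W^{1,p}(\Omega).
$$
\end{proposition}

\begin{proof}
Let $A_y$ solve \eqref{ric} on $(0,\ell(y)]$. It is Borel in $y$, being the increasing limit of its Picard iterates. By Lemma \ref{riccati} we have $A_y(t)\le t^{1-p}$. Also $\frac t2\,W(t,y)\le A_y(t/2)$, so $W(t,y)\le(2/t)^p$.

Fix $\eps>0$. Put $G(t,y)=A_y(t+\eps)$ if $t+\eps\le\ell(y)$, and $G(t,y)=0$ otherwise. By the above bounds Lemma \ref{parts} applies to $G$. Together with \eqref{picone} it gives
$$
\int_\Omega|\nabla u|^p\,dx+\int_{\partial\Omega}G(0,y)\,|u|^p\,d\nu\ \ge\ \int_{\delta+\eps\le\ell\circ P}W(\delta+\eps,P)\,|u|^p\,dx
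$$
for Lipschitz $u$ with compact support in $\R^n$. All coefficients are bounded. By density and the trace theorem, the inequality extends to all $u\in W^{1,p}(\Omega)$ with bounded support. Now use $G(0,\cdot)\le\tau$, remove the restriction on the support by cut-off functions, and let $\eps\to0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}(a)}]
Apply Proposition \ref{rays} with $\ell=R$, $W(\cdot,y)=H_{\sigma(y)}+\mu(y)$ and $\tau=\sigma-b(\sigma,R,\mu)$.
\end{proof}

The same proof allows $R$ in \eqref{eq-main} to be replaced by any function $\ell$ as in Proposition \ref{rays}.

\subsection{Constant coefficients}\label{sect-const}

Let $\sigma\in(0,\infty]$ be constant, and define $\lambda_R>0$ by $R=\int_0^\sigma(\lambda_R+(p-1)r^{p'})^{-1}dr$. By \eqref{B} the constant $\lambda_R$ is $(\sigma,R)$-admissible. Proposition \ref{rays} then gives $\lambda_\sigma(\Omega)\ge\lambda_R$, that is,
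\begin{equation}\label{LR}
L_\sigma(\Omega)\le R .
\end{equation}
For smooth domains this bound is known \cite{S,LW}. The following theorem says that, for non-increasing weights, the first eigenvalue alone suffices to compare $\Omega$ with a slab.

\begin{theorem}\label{compare}
Let $\Omega$ satisfy Assumption \ref{ass} and put $L=L_\sigma(\Omega)$. Let $0\le\tau\le\sigma<\infty$ or $\tau=\sigma=\infty$. Let $W>0$ be non-increasing and $(\tau,L)$-admissible, and bounded if $\sigma<\infty$. Then
$$
\Q_\tau[u]\ \ge\ \int_\Omega W\big(\min\{\delta,L\}\big)\,|u|^p\,dx,\qquad u\in W^{1,p}(\Omega).
$$
\end{theorem}

We first construct the multiplier used in the proof.

\begin{lemma}\label{mult}
Let $\lambda>0$, $\sigma\in(0,\infty]$ and $L=\int_0^\sigma(\lambda+(p-1)r^{p'})^{-1}dr$. Let $W>0$ be non-increasing and $(\sigma,L)$-admissible. Let $A$ and $B$ be given by \eqref{ric} and \eqref{B}, put $\alpha=A^{1/(p-1)}$ and $\beta=B^{1/(p-1)}$, and define
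$$
M(t)=\frac{W(L)}\lambda\,\exp\Big(-p\int_t^L(\beta-\alpha)\,ds\Big).
$$
Then $M\le1$ and $MB\le A\le B$ on $(0,L]$.
\end{lemma}

\begin{proof}
Let $\Theta(t)=t+\int_0^{A(t)}(\lambda+(p-1)r^{p'})^{-1}dr$. Then
$$
\Theta'=\frac{\lambda-W}{\lambda+(p-1)A^{p'}} .
$$
Since $W$ is non-increasing, $\Theta'$ changes sign at most once, from negative to positive. Moreover $\Theta(L)=L$, and $\Theta(0+)\le L$ because $A\le\sigma$. Hence $\Theta\le L$, which by \eqref{B} means that $A\le B$. It also follows that $\Theta'(L)\ge0$, that is, $W(L)\le\lambda$. Therefore $M$ is non-decreasing, $M\le1$, and $\lambda M\le W(L)\le W$.

Put $h=A-MB$. Using the equations for $A$ and $B$, and then $MB=A-h$, we find
\begin{align*}
h'&=-(W-\lambda M)-(p-1)A\alpha-MB\,(\beta-p\alpha)\\
&=-(W-\lambda M)-A\,(\beta-\alpha)+(\beta-p\alpha)\,h\ \le\ (\beta-p\alpha)\,h .
\end{align*}
Since $h(L)=0$, it follows that $h\ge0$ on $(0,L]$.
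\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{compare}}]
Use Lemma \ref{mult} with $\lambda=\lambda_\sigma(\Omega)$, and put $h=A-MB\ge0$. For $t\ge L$ set $M(t)=M(L)$, $W(t)=W(L)$ and $h(t)=0$. As in the proof of Proposition \ref{rays}, we may assume that $u\ge0$ is Lipschitz with compact support in $\R^n$. If $\sigma=\infty$ we may assume that the support lies in $\Omega$.

Define $w=M(\delta)^{1/p}\,u$. We claim that a.e.\ in $\Omega$
\begin{equation}\label{key}
|\nabla u|^p-W(\delta)\,u^p\ \ge\ |\nabla w|^p-\lambda\,w^p+e\cdot\nabla\big(h(\delta)\,u^p\big).
\end{equation}
On $\{\delta>L\}$ this holds because $M(L)\le1$ and $\lambda M(L)=W(L)$. On $\{u=0\}$ both sides vanish a.e. Suppose that $\delta<L$ and $u>0$. By the definition of $M$,
$$
\eta:=\frac{\nabla u}u-\alpha e=\frac{\nabla w}w-\beta e .
$$
Apply \eqref{picone} to $(u,A,W)$ and to $(w,B,\lambda)$ and subtract. The difference of the two sides of \eqref{key} then equals
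$$
u^p\big(D_\alpha(\eta)-M\,D_\beta(\eta)\big).
$$
Let $\rho=\beta/\alpha\ge1$. Homogeneity and convexity give
$$
D_\beta(\eta)=\rho^p\,D_\alpha(\eta/\rho)\le\rho^{p-1}D_\alpha(\eta)=\frac BA\,D_\alpha(\eta).
$$
Since $MB\le A$, this proves \eqref{key}.

We now integrate \eqref{key}, using $\Q_\sigma[w]\ge\lambda\|w\|_p^p$ and Lemma \ref{parts} with $G=h$. If $\sigma<\infty$, then $M$ and $h$ are Lipschitz and $B(0)=\sigma$, so
$$
\int_\Omega\big(|\nabla u|^p-W(\delta)u^p\big)\,dx\ \ge\ -\big(\sigma M(0)+h(0)\big)\int_{\partial\Omega}u^p\,d\nu=-A(0)\int_{\partial\Omega}u^p\,d\nu .
$$
The claim follows since $A(0)\le\tau$. If $\sigma=\infty$, then only values of $M$ and $h$ away from $t=0$ matter, and there are no boundary terms.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}(b)}]
Combine \eqref{LR} with Theorem \ref{compare}, taking $W=H_\sigma+\mu$ and $\tau=\sigma-b(\sigma,L_\sigma(\Omega),\mu)$.
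\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor-eig}}]
Let $\lambda=\lambda_\sigma(\Omega)$, $L=L_\sigma(\Omega)$ and $L^*=\ell_p\lambda^{-1/p}$. By Theorem \ref{main}(b) it suffices to show that $\Lambda(\sigma,L)\ge c_p\lambda$. By scaling $\Lambda(\infty,L^*)=c_p\lambda$, which settles the case $\sigma=\infty$.

Let $\sigma<\infty$ and $d=L^*-L$. Let $A$ and $B$ solve \eqref{ric} on $(0,L^*]$ with the weights $H_\infty+c_p\lambda$ and $\lambda$, respectively. Lemma \ref{mult}, applied with $\sigma=\infty$, and \eqref{B} give $A(d)\le B(d)=\sigma$.

Next, the function $Z=t^{p-1}A$ satisfies $Z\le1$ and
$$
tZ'\le-\big((p-1)Z^{p'}-(p-1)Z+C_p\big).
$$
The bracket is a strictly convex function of $Z$ with minimum $0$ at $Z=p'C_p$. If $Z(t_0)>p'C_p$ for some $t_0$, then $tZ'\le-c<0$ on $(0,t_0)$, which contradicts $Z\le1$. Hence $A(t)\le p'C_p\,t^{1-p}$, and the right hand side equals $\sigma$ at $t=a_\sigma$.

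Therefore $A(s)\le\sigma$ for $s=\min\{a_\sigma,d\}$. Since $s\le d$, the function $A(t+s)$ is defined on $[0,L]$. Since $s\le a_\sigma$, it is a supersolution for $H_\sigma+c_p\lambda$. Lemma \ref{riccati} now gives $\Lambda(\sigma,L)\ge c_p\lambda$.

For sharpness, take slabs of half-width $L\to\infty$. By \eqref{L} their eigenvalues satisfy $L^p\lambda_\sigma\to\ell_p^{\,p}$. Scaling and testing with functions that vanish at $0$ give $\limsup L^p\Lambda(\sigma,L)\le\Lambda(\infty,1)$. It remains to use Remark \ref{sharp}.
\end{proof}

\subsection{The case of variable $\sigma$}\label{sect-var}

Theorem \ref{main}(b) and Corollary \ref{cor-eig} require $\sigma$ to be constant. This restriction cannot be dropped in general.

\begin{proposition}\label{variable}
Let $\Omega$ be a bounded convex polytope.

{\rm(i)} For every $\ell<R$ there is a bounded $\sigma$ for which \eqref{eq-main} fails with $\mu=\Lambda(\sigma,\ell)$, even without the boundary remainder.

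{\rm(ii)} If \eqref{eq-eig}, with $a_\sigma\circ P$ in place of $a_\sigma$ and $c$ in place of $c_p$, holds for all bounded $\sigma\ge0$, then $c\le1/p'$. For $p$ close to $1$ this excludes $c=c_p$.
\end{proposition}

\begin{proof}
A largest inscribed ball touches some facet at a relatively interior point. Let $r<R$ and let $E$ be a sufficiently small disc in the facet around this point. Then $P^{-1}(E)$ contains the right cylinder of height $r$ over $E$. We take $\sigma=s\,\mathbf 1_E$ and $u=1$.

(i) The inequality would give $r\Lambda(s,\ell)\le s$. On the other hand, integrating \eqref{ric} and using $A\le A(0)=s$ and $H_s\le s^{p'}$, we get $s\le\ell\,(\Lambda(s,\ell)+p\,s^{p'})$. For $r>\ell$ and small $s$ these bounds are incompatible.

(ii) The inequality gives
$$
c\,\lambda_\sigma(\Omega)\,|\Omega|\le\nu(E)\Big(s-\int_0^rH_s\,dt\Big)=s\,\nu(E)\Big(\frac1{p'}+\frac1p\Big(\frac{a_s}{r+a_s}\Big)^{p-1}\Big).
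$$
Fix $s$ and let $E$ shrink. Let $v\ge0$ satisfy $\|v\|_p^p=|\Omega|$ and $\Q_\sigma[v]\le s\,\nu(E)$. The Poincar\'e inequality gives $\|v-1\|_{W^{1,p}}=O(\nu(E)^{1/p})$. The trace embedding into $L^q(\partial\Omega)$, for some $q>p$, and H\"older's inequality then give $\|v-1\|_{L^p(E)}=o(\nu(E)^{1/p})$. Hence $\lambda_\sigma(\Omega)|\Omega|=s\,\nu(E)(1+o(1))$. Letting $s\to\infty$ afterwards, we obtain $c\le1/p'$. Finally, \eqref{cp} shows that $\liminf_{p\to1}c_p\ge1$.
\end{proof}

Since $c_2<1/2$, part (ii) does not decide whether \eqref{headline} holds for variable $\sigma$. We leave this question open.

\section{The volume remainder: an example}\label{sect-ball}

In view of Corollary \ref{cor-vol} one might expect the Faber--Krahn type inequality $K(\Omega)\ge K(\Omega^*)$ for convex $\Omega$. It fails, even near the ball.

\begin{theorem}\label{ball}
For every $n\ge2$ there are smooth convex domains $\Omega$, arbitrarily close to $\B$, such that
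$$
{\rm diam}\,\Omega=2,\qquad|\Omega|\le|\B|,\qquad K(\Omega)<K(\B).
$$
\end{theorem}

\begin{proof}
Write $K=K(\B)$. For a smooth bounded convex $\Omega$ and a Lipschitz function $v$ put
$$
q_\Omega[v]=\int_\Omega\big(\delta|\nabla v|^2+v\,e\cdot\nabla v-K\delta v^2\big)\,dx+\frac12\int_{\partial\Omega}v^2\,d\nu .
$$
If $v$ has compact support in $\Omega$, this equals $\int_\Omega(|\nabla u|^2-u^2/(4\delta^2)-Ku^2)\,dx$ with $u=\sqrt\delta\,v$. For general $v$ it is the limit of $q_\Omega[\chi_j(\delta)v]$, where $\chi_j$ rises from $0$ to $1$ on $[j^{-2},j^{-1}]$, linearly in $\log\delta$. It therefore suffices to find $\Omega$ and $v$ with $q_\Omega[v]<0$.

On the ball, $q_\B[v]=\int_\B(\delta|\nabla v|^2+\frac{n-1}{2|x|}v^2-K\delta v^2)\,dx$. This form has discrete spectrum in $L^2(\B,\delta\,dx)$, and its lowest eigenvalue is $0$. The ground state is a positive function $g(\delta)$; compare \cite{GN}. With $r=1-t$, the function $\psi(t)=\sqrt t\,g(t)$ solves
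\begin{equation}\label{psi}
-\psi''+\frac{n-1}r\,\psi'=\Big(\frac1{4t^2}+K\Big)\psi .
\end{equation}
Both endpoints are regular singular points, and finiteness of the energy selects the regular solution at each. Thus $g\in C^2[0,1]$ and $g(0)>0$. In particular $\int_0^{1/2}\psi'^2\,dt=\infty$.

Let $Y$ be a real spherical harmonic of odd degree $k\ge3$ with $\int Y^2\,d\theta=1$. Put $\gamma=k(k+n-2)-n+1$ and $T=\nabla^2Y+Y\,I$, so that ${\rm tr}\,T=-\gamma Y$. For small $\eps$ let $\Omega$ be the convex domain with support function $1+\eps Y$. It has constant width $2$. Hence its diameter is $2$, $R\le1$, and $|\Omega|\le|\B|$ by the isodiametric inequality.

Below, $C$ and the $O$-terms may depend on $k$ and on the function $\chi$ chosen later. For $r>C\eps$ the set $\{\delta>t\}$ has support function $r+\eps Y$. In the normal coordinates $(t,\theta)$ we have
$$
dx=\det(rI+\eps T)\,dt\,d\theta,\qquad-\Delta\delta={\rm tr}\,(rI+\eps T)^{-1}.
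$$
The volume of $\{\delta>t\}$ is then a homogeneous polynomial in $(r,\eps)$,
$$
V(r)=|\B|\,r^n-\tfrac12\,\gamma\,\eps^2\,r^{n-2}+O(\eps^3).
$$
For $r\le C\eps$ both this volume and $V(r)$ are $O(\eps^n)$. With $F=tg'^2+gg'-Ktg^2\in C^1[0,1]$ we obtain
\begin{align*}
q_\Omega[g(\delta)]&=F(0)V(1)+\int_0^1F'(t)\,V(1-t)\,dt+\tfrac12\,g(0)^2\,V'(1)+O(\eps^3)\\
&=\omega\,\gamma\,\eps^2+O(\eps^3),
\end{align*}
where $\omega$ depends only on $n$. Here we have used $q_\B[g(\delta)]=0$.

Now let $\chi\in C_c^\infty(0,1/2)$ and $v=g(\delta)\big(1+\eps\,\chi(\delta)\,Y(\theta)\big)$. By \eqref{psi}, on the support of $\chi$ we have
$$
\Big(-\Delta-\frac1{4\delta^2}-K\Big)\psi(\delta)=\psi'\Big(-\Delta\delta-\frac{n-1}r\Big)=\eps\,\gamma\,\frac{\psi'\,Y}{r^2}+O(\eps^2).
$$
The cross term in $q_\Omega[v]$ is therefore $2\eps^2\gamma\int\psi\psi'\chi\,r^{n-3}\,dt+O(\eps^3)$. By the ground state representation, the quadratic term is
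$$
\eps^2\int\psi^2\big(\chi'^2+(\gamma+n-1)\,\chi^2r^{-2}\big)\,r^{n-1}\,dt+O(\eps^3).
$$
Altogether
$$
\lim_{\eps\to0}\eps^{-2}q_\Omega[v]=\gamma\Big(\omega+\int_0^{1/2}\big(2\psi\psi'\chi+\psi^2\chi^2\big)\,r^{n-3}\,dt\Big)+C_\chi,
$$
where $C_\chi$ does not depend on $k$. Choose $\chi=-\zeta\psi'/\psi$, with $\zeta\in C_c^\infty(0,1/2)$ and $0\le\zeta\le1$. The last integral is then at most $-\int\zeta\,\psi'^2\,r^{n-3}\,dt$, which can be made arbitrarily negative. We fix $\zeta$ so that the bracket is negative, then $k$ so large that the limit is negative, and finally take $\eps$ small.
\end{proof}

Corollary \ref{cor-vol} and Theorem \ref{ball} give, for every $n\ge2$,
$$
\frac{4z_0^2}{\pi^2}\,j_{n/2-1}^2\ \le\ \inf_{\Omega\ {\rm convex},\ |\Omega|=|\B|}K(\Omega)\ <\ K(\B)\ \le\ j_{n/2-1}^2 .
$$
We do not know the exact value of the infimum.

\end{document}
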